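\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\homred}{\tilde H}
\newcommand{\onto}{\twoheadrightarrow}

\title{Helly numbers of acyclic families via symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many open subsets of a locally arc-wise connected space whose open sets have no rational homology in dimension $d$ or more. Colin de Verdi\`ere, Ginot and Goaoc proved that the Helly number of such a family is at most $r(d+1)$ if all its intersections have at most $r$ components, each with the rational homology of a point. They also proved a version in which small sub-families are partly exempt from these conditions. We give a two-page proof of both results. It applies the classical Mayer--Vietoris argument for Helly's theorem to the $r$th symmetric power of the augmented singular chain complex, and needs no nerves, simplicial posets, cosheaves or spectral sequences. The resulting bound depends more mildly on the exempt sub-families, which lowers some bounds on Helly numbers for line transversals.
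\end{abstract}

\section{Introduction}

Call a family of sets \emph{critical} if its members have no common point while those of every proper sub-family have one. The \emph{Helly number} of a finite family with empty intersection is the maximum size of a critical sub-family. Helly~\cite{Helly} showed that this number is at most $d+1$ for sets in $\R^d$ whose non-empty intersections are cells. Colin de Verdi\`ere, Ginot and Goaoc~\cite{CGG} obtained a sharp extension to intersections with several components. In this paper we show that their theorem can be proved in nearly the same way as Helly's, once chains are replaced by symmetric tensors of chains.

\subsection{Our results}

Homology is singular and has coefficients in $\Q$. Throughout, $\Gamma$ is a non-empty, locally arc-wise connected space, and $d_\Gamma$ is the least integer $d\ge0$, assumed to exist, such that $\homred_i(U)=0$ for all open $U\subseteq\Gamma$ and all $i\ge d$. For instance $d_{\R^d}=d$. (Unreduced homology in this definition could only give a larger value.) The letters $r\ge1$ and $s,t\ge0$ denote integers. A family is \emph{acyclic} if every component of the intersection of every non-empty sub-family has the homology of a point.

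\begin{theorem}[\cite{CGG}]\label{thm:basic}
Suppose that a finite family $\F$ of open sets in $\Gamma$ is acyclic, and that no intersection of members of $\F$ has more than $r$ connected components. Then $\F$ has Helly number at most $r(d_\Gamma+1)$.
\end{theorem}

The general result of~\cite{CGG} is stated in terms of the following notion.

\begin{definition}
A family $\F$ is \emph{acyclic with slack $s$} if $\homred_i(\bigcap\G)=0$ whenever $\emptyset\ne\G\subseteq\F$ and $i\ge\max(1,s-|\G|)$.
\end{definition}

We prove that result with a somewhat smaller bound.

\begin{theorem}\label{thm:main}
Suppose that a finite family $\F$ of open sets in $\Gamma$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $\F$ is acyclic with slack $s$;
\item[(ii)] $\bigcap\G$ has at most $r$ connected components for every non-empty $\G\subseteq\F$ with $|\G|\ge t$.
\end{itemize}
Then $\F$ has Helly number at most
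\[ m=\max\bigl(r(d_\Gamma+1),\ r(s-1)+2,\ r+t\bigr). \]
\end{theorem}

Since $r(s-1)+2\le r(s+1)$ and $r+t\le r(t+1)$, we have
\[ m\le r\bigl(\max(d_\Gamma,s,t)+1\bigr), \]
and the right-hand side is the bound of~\cite[Theorem~3]{CGG}. Theorem~\ref{thm:basic} is the case $s=t=0$. The same method recovers two complements from~\cite{CGG}: a bound on the Leray number of the nerve (Theorem~\ref{thm:leray}) and a version for subcomplexes of a triangulation (Corollary~\ref{cor:compact}).

\subsection{Relation to previous work}

\paragraph{Helly numbers of disconnected sets.}
The bound $r(d+1)$ goes back to a conjecture of Gr\"unbaum and Motzkin~\cite{GM}. It was established for disjoint unions of convex sets by Amenta~\cite{Amenta}, and in a combinatorial setting by Eckhoff and Nischke~\cite{EN}, following Morris. Kalai and Meshulam~\cite{KM} proved it for disjoint unions of members of a good cover. Theorem~\ref{thm:basic} drops the requirement that the components come from a good cover. Under weaker topological assumptions, Matou\v{s}ek~\cite{Mat} and Goaoc et al.~\cite{GPPTW} obtained much larger bounds by Ramsey-type arguments.

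\paragraph{Nerves and spectral sequences.}
The only earlier proof of Theorem~\ref{thm:basic} that we know is the original one; it is also the one described in the recent survey~\cite{PP}. It attaches to $\F$ a simplicial poset, the multinerve, and computes its homology from the spectral sequences of a \v{C}ech bicomplex. It then extends the projection theorem of~\cite{KM} to simplicial posets. This step uses the spectral sequence of Goryunov and Mond~\cite{GoMo} and a further one for the multiple point spaces of the projection. An auxiliary poset handles the parameter~$t$. We use none of these constructions or results.

\paragraph{Sources of the present argument.}
For connected intersections, proofs by Mayer--Vietoris induction were given by Debrunner~\cite{Deb} and by Montejano~\cite{Mon}, who needs only one homology group of each intersection to vanish. Section~\ref{sec:proof} is a form of that induction. Two other ingredients have antecedents in~\cite{KM}: the K\"unneth formula is used there to bound the homology of multiple point spaces, and alternating homology enters through~\cite{GoMo}. Our Lemma~\ref{lem:dim} is an analogue of~\cite[Proposition~3.1]{KM}, and the way we label tensors parallels Herzog's product of multigraded resolutions~\cite{Herzog}. What appears to be new is that a single symmetric power, taken directly on the augmented chains of $\Gamma$, reduces the problem to the connected case.

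\subsection{Proof outline}

The idea comes from the \emph{symmetric join} of a space $X$, the quotient of the $r$-fold join $X*\dots*X$ by permutations of the factors (see Kallel and Karoui~\cite{KK}). If $X$ is a non-empty set of at most $r$ points, its symmetric join is contractible. If $X$ has dimension $d$, its symmetric join has dimension $r(d+1)-1$. So passing to symmetric joins should make all non-empty intersections acyclic and connected, in a space where Helly's theorem gives the bound $r(d+1)$.

This picture serves only as motivation. The proof takes place in chain complexes, where the join becomes a tensor power and the quotient becomes the space of invariant tensors. The dimension count is then the K\"unneth formula, and the acyclicity is the fact that a vector space of dimension less than $r$ has no non-zero alternating $r$-tensor.

\paragraph{Organization.}
Section~\ref{sec:tensors} introduces the tensor power and one exact sequence. Section~\ref{sec:vanishing} proves two vanishing lemmas, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The rest of the paper contains the two complements (Sections~\ref{sec:leray} and~\ref{sec:compact}) and the consequences for line transversals (Section~\ref{sec:transversals}).

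\section{Tensor powers of singular chains}\label{sec:tensors}

In this section we recall three textbook facts and define the groups with which the proof works.

\subsection{Preliminaries on chain complexes}

For $X\subseteq\Gamma$, let $K(X)$ be the augmented singular chain complex of $X$, \emph{graded by the number of vertices}. In degree $j\ge1$ it has the singular $(j-1)$-simplices of $X$ as a basis. In degree $0$ it is spanned by the empty simplex, which is the boundary of every point. Thus
\[ H_j(K(X))=\homred_{j-1}(X), \]
and $H_0(K(X))$ is $\Q$ if $X$ is empty and $0$ otherwise. If $X$ is open, then $K(X)$ has no homology in degrees above $d_\Gamma$.

Let $T(X)=K(X)^{\otimes r}$, with the usual grading and differential
\[ \partial(x_1\otimes\dots\otimes x_r)=\sum_{k=1}^r(-1)^{\deg x_1+\dots+\deg x_{k-1}}\,x_1\otimes\dots\otimes\partial x_k\otimes\dots\otimes x_r. \]
The symmetric group $\Sym_r$ acts on $T(X)$ by chain maps, with the usual sign rule: exchanging two adjacent factors of degrees $p$ and $q$ introduces the sign $(-1)^{pq}$. Note that $T(\emptyset)$ is $\Q$, placed in degree $0$, with the trivial action.

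\paragraph{Small simplices.}
If $V_1,\dots,V_k$ are open sets and $k\ge1$, the inclusion of $K(V_1)+\dots+K(V_k)$ in $K(V_1\cup\dots\cup V_k)$ induces an isomorphism in homology~\cite[Proposition~2.21]{Hatcher}.

\paragraph{K\"unneth formula.}
For complexes $C_1,\dots,C_r$ of $\Q$-vector spaces, the map
\[ H(C_1)\otimes\dots\otimes H(C_r)\to H(C_1\otimes\dots\otimes C_r),\qquad [x_1]\otimes\dots\otimes[x_r]\mapsto[x_1\otimes\dots\otimes x_r], \]
is an isomorphism of graded vector spaces~\cite[Theorem~3.6.3]{Weibel}. When the $C_k$ are all equal, it visibly commutes with the signed action of $\Sym_r$.

\paragraph{Averaging.}
An exact sequence of rational representations of $\Sym_r$ remains exact when each term is replaced by its invariant subspace. Indeed, averaging a preimage of an invariant vector over the group gives an invariant preimage.

\subsection{Labels}

Let $\F=\{U_1,\dots,U_n\}$ be a family of open sets in $\Gamma$. For $A\subseteq[n]=\{1,\dots,n\}$ put $U_A=\bigcap_{i\in A}U_i$, with $U_\emptyset=\Gamma$. We write $A\cup i$ for $A\cup\{i\}$.

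The \emph{label} $\lambda(\sigma)$ of a singular simplex $\sigma$ is the set of those $i$ for which $U_i$ contains the image of $\sigma$; the empty simplex has label $[n]$. The complex $T(\Gamma)$ has a basis of \emph{words} $\sigma_1\otimes\dots\otimes\sigma_r$, where each $\sigma_k$ is a possibly empty simplex. We give such a word the label $\lambda(\sigma_1)\cap\dots\cap\lambda(\sigma_r)$. Then $T(U_A)$ is spanned by the words whose label contains $A$.

For disjoint sets $A,B\subseteq[n]$, define
\[ T(A,B)=T(U_A)\Big/\sum_{i\in B}T(U_A\cap U_i)
\qquad\text{and}\qquad
W_j(A,B)=H_j\bigl(T(A,B)\bigr)^{\Sym_r}, \]
where an empty sum is zero and the superscript denotes invariants. A basis of $T(A,B)$ is given by the words whose label contains $A$ and misses $B$. For $i\notin A\cup B$, sorting these words according to whether their label contains $i$ shows that the sequence of equivariant chain maps
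\[ 0\to T(A\cup i,B)\to T(A,B)\to T(A,B\cup i)\to0 \]
is exact. Taking homology and then invariants, we get a long exact sequence
\begin{equation}\label{eq:les}
W_j(A\cup i,B)\to W_j(A,B)\to W_j(A,B\cup i)\to W_{j-1}(A\cup i,B)\to W_{j-1}(A,B).
\end{equation}

\section{Two vanishing lemmas}\label{sec:vanishing}

The first lemma is the dimension count. It holds for every finite family of open sets.

\begin{lemma}\label{lem:dim}
$W_j(\emptyset,[n])=0$ for $j>r(d_\Gamma+1)$.
\end{lemma}

\begin{proof}
For $I\subseteq[n]$, consider the complex
\[ K^I=K(U_I)\Big/\sum_{i\notin I}K(U_I\cap U_i), \]
which has as a basis the simplices with label exactly $I$. The denominator is zero or, by small simplices, has the homology of $K(V)$ for an open set $V$. So neither the numerator nor the denominator has homology above degree $d_\Gamma$, and $K^I$ has none above degree $d_\Gamma+1$.

Define the \emph{weight} of a word $\sigma_1\otimes\dots\otimes\sigma_r$ to be $|\lambda(\sigma_1)|+\dots+|\lambda(\sigma_r)|$. Passing from a simplex to a face can only enlarge the label. Hence the basis words of $T(\emptyset,[n])$ of weight at least $p$ span a subcomplex $F_p$, and
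\[ T(\emptyset,[n])=F_0\supseteq F_1\supseteq\dots\supseteq F_{rn+1}=0. \]
In $F_p/F_{p+1}$, a term in the boundary of a word survives exactly when the labels of all $r$ factors are unchanged. Therefore
\[ F_p/F_{p+1}\cong\bigoplus K^{I_1}\otimes\dots\otimes K^{I_r}, \]
where the sum is over all $(I_1,\dots,I_r)$ with empty intersection and $|I_1|+\dots+|I_r|=p$. By the K\"unneth formula, this complex has no homology above degree $r(d_\Gamma+1)$. The same then holds for every $F_p$, by descending induction on $p$ and the exact sequence $H_j(F_{p+1})\to H_j(F_p)\to H_j(F_p/F_{p+1})$. The case $p=0$ gives the lemma.
\end{proof}

The second lemma is the only place where conditions (i) and (ii) are used.

\begin{lemma}\label{lem:sym}
Let $\F$ and $m$ be as in Theorem~\ref{thm:main}. If $U_A\ne\emptyset$ and $j+|A|\ge m$, then $W_j(A,\emptyset)=0$.
\end{lemma}

\begin{proof}
Put $a=|A|$ and $H=H(K(U_A))$. By the K\"unneth formula, $W_j(A,\emptyset)$ is the space of invariant tensors of degree $j$ in $H^{\otimes r}$. There are three cases.

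If $a=0$, then $H$ vanishes above degree $d_\Gamma$, while $j\ge m>rd_\Gamma$. So $H^{\otimes r}$ is zero in degree $j$.

If $1\le a\le s-2$, then $H$ vanishes above degree $s-a$ by (i), while
\[ j\ge m-a>r(s-1)-(a-1)\ge r(s-a). \]
Again $H^{\otimes r}$ is zero in degree $j$.

If $a\ge\max(1,s-1)$, then by (i), and because $U_A\neq\emptyset$, the space $H$ is concentrated in degree~$1$, where it equals $\homred_0(U_A)$. We may thus assume that $j=r$. Then $a\ge m-r\ge t$, so $U_A$ has at most $r$ components by (ii). These are its path components, since $U_A$ is open and $\Gamma$ is locally arc-wise connected. Hence $\dim H\le r-1$. Exchanging two factors of degree $1$ introduces the sign $-1$, so the invariant elements of $H^{\otimes r}$ are the alternating tensors in the ordinary sense. They form a space of dimension $\binom{\dim H}{r}=0$.
\end{proof}

\section{Helly-type theorems}

We now combine the two lemmas, first to bound the Helly number and then to obtain the two complements.

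\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Conditions (i) and (ii) pass to sub-families, so we may assume that $\F=\{U_1,\dots,U_n\}$ is critical. Suppose, for a contradiction, that $n>m$. We claim that
\begin{equation}\label{eq:claim}
W_{n-1-|A|}(A,B)=0\qquad\text{for all disjoint }A,B\subseteq[n].
\end{equation}
We use induction on $|B|$. For $B=\emptyset$ and $A\ne[n]$ this is Lemma~\ref{lem:sym}, and for $A=[n]$ the degree is negative. For the inductive step, take $j=n-1-|A|$ in~\eqref{eq:les}. The term $W_j(A,B\cup i)$ lies between $W_j(A,B)$ and $W_{j-1}(A\cup i,B)$, which both vanish by the induction hypothesis.

Now take $j=n-|A|$ in~\eqref{eq:les}. The last term vanishes by~\eqref{eq:claim}, so the map
\[ W_{n-|A|}(A,B\cup i)\to W_{n-|A|-1}(A\cup i,B) \]
is onto. Moving the indices from the second argument to the first, one at a time, gives surjections
\[ W_n(\emptyset,[n])\onto W_{n-1}(\{n\},[n-1])\onto\cdots\onto W_0([n],\emptyset). \]
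The last space is $\Q$, because $U_{[n]}$ is empty. The first is zero by Lemma~\ref{lem:dim}, because $n>m\ge r(d_\Gamma+1)$. This contradiction proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:basic}.\qed

\begin{remark}
The term $r(d_\Gamma+1)$ is attained by the following standard example. Take $r$ disjoint open balls in $\R^d$, and in each of them a critical family of $d+1$ open convex sets. Enlarge each convex set by adding the other $r-1$ balls. The resulting $r(d+1)$ sets form a critical family, and every intersection has at most $r$ components, all convex. The term $r+t$ is attained by the complements of the points in a discrete space with $r+t$ points.
\end{remark}

\subsection{The Leray number of the nerve}\label{sec:leray}

The \emph{nerve} $\N(\F)$ is the simplicial complex of all $A\subseteq[n]$ with $U_A\ne\emptyset$. Its \emph{Leray number} is the least $\ell$ such that $\homred_i(\N(\G))=0$ for all $\G\subseteq\F$ and $i\ge\ell$. In~\cite{CGG} the Helly bound is deduced from a bound on this number, which also yields fractional and colorful Helly theorems (see~\cite{PP}). That bound follows from our two lemmas as well.

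\begin{theorem}\label{thm:leray}
Under the hypotheses of Theorem~\ref{thm:main}, the Leray number of $\N(\F)$ is at most $m-1$.
\end{theorem}

\begin{proof}
Since the hypotheses pass to sub-families, it suffices to show that $\homred_i(\N(\F))=0$ for $i\ge m-1$, and we may assume $n\ge1$. For $X\subseteq\Gamma$, let $E(X)$ be the exterior algebra on the vector space with basis $X$. Equip it with the graded derivation $\partial$ that sends every point to $1$. This is the augmented chain complex of the abstract simplex whose faces are the finite subsets of $X$. It is exact if $X\ne\emptyset$, and $E(\emptyset)=\Q$. Define $E(A,B)$ from $E$ as $T(A,B)$ was defined from $T$. Labelling a finite set by the indices of the $U_i$ that contain it, we see that the groups $H_j(E(A,B))$ also satisfy~\eqref{eq:les}.

Send a word $\sigma_1\otimes\dots\otimes\sigma_r$ to the exterior product of the vertices of $\sigma_1,\dots,\sigma_r$, taken in order. This is a chain map $T(X)\to E(X)$, compatible with inclusions. It induces maps
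\[ \varphi\colon W_j(A,B)\to H_j(E(A,B)) \]
that commute with the long exact sequences. We claim that $\varphi$ is injective when $j+|A|\ge m$ and surjective when $j+|A|\ge m+1$.

Suppose first that $B=\emptyset$. If $U_A=\emptyset$, then $\varphi$ is an isomorphism. Otherwise its source and target both vanish for $j+|A|\ge m$, by Lemma~\ref{lem:sym}. For the induction on $|B|$, put $w=j+|A|$. In the five terms of~\eqref{eq:les}, the degree plus the size of the first argument equals $w+1$, $w$, $w$, $w$ and $w-1$. If $w\ge m$, then $\varphi$ is surjective on the first term and injective on the second and fourth, hence injective on the third. If $w\ge m+1$, then $\varphi$ is surjective on the second and fourth terms and injective on the fifth, hence surjective on the third. (These are the two halves of the five lemma.) This proves the claim.

By the claim and Lemma~\ref{lem:dim}, $H_j(E(\emptyset,[n]))=0$ for $j\ge m+1$. Since $E(\Gamma)$ is exact, this group is $H_{j-1}(\sum_iE(U_i))=\homred_{j-2}(D)$, where $D$ is the simplicial complex of finite sets contained in some $U_i$. Dowker's theorem~\cite{Dowker} states that, for any family of sets, this complex $D$ has the same homology as the nerve. The result follows.
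\end{proof}

\subsection{Subcomplexes of a triangulation}\label{sec:compact}

\begin{corollary}\label{cor:compact}
Theorem~\ref{thm:main} remains true if the members of $\F$ are subcomplexes of a finite triangulation of $\Gamma$ instead of open sets.
\end{corollary}

\begin{proof}
Repeat the proof with augmented simplicial chains in place of singular chains. Openness was used for three facts, all of which hold for subcomplexes. The inclusion in the statement on small simplices becomes an equality. Components are again path components. Finally, a subcomplex is a deformation retract of an open neighborhood~\cite[Proposition~A.5]{Hatcher}, so its reduced homology vanishes in dimension $d_\Gamma$ and higher.
\end{proof}

\section{Helly numbers for line transversals}\label{sec:transversals}

Given disjoint convex sets in $\R^d$, associate with each one the set of lines meeting it. In~\cite[Section~6]{CGG}, after a slight thickening of the convex sets, these sets of lines are shown to satisfy the hypotheses of Theorem~\ref{thm:main} in several situations. We take that geometric analysis as given and substitute its parameters into our formula for $m$. Table~\ref{tab:bounds} lists the results.

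\paragraph{Disjoint translates in the plane.}
For translates of a compact convex set with non-empty interior, the parameters are $d_\Gamma=2$, $s=3$, $t=4$ and $r=2$. They give $m=6$ instead of $10$. Tverberg's geometric argument~\cite{Tverberg} still does better, with the bound $5$.

\paragraph{Disjoint unit balls.}
Here $d_\Gamma\le 2d-2$, $s=d+1$ and $r=2$. The components of the set of transversals correspond to geometric permutations, that is, to the orders, up to reversal, in which a line can meet the balls. The value $t=9$ in~\cite{CGG} reflects the fact that nine or more disjoint unit balls have at most two geometric permutations. Ha, Cheong, Goaoc and Yang~\cite[Theorem~1]{HCGY} proved the same for seven or more, so we may take $t=7$. The Helly number is therefore at most $\max(4d-2,\,2d+2,\,9)$, which equals $4d-2$ for every $d\ge3$. In~\cite{CGG} this value was reached for $d\ge6$.

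\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Disjoint objects & Geometric proof & Bound in \cite{CGG} & Theorem~\ref{thm:main}\\
\hline\hline
Translates in $\R^2$ & $5$ \cite{Tverberg} & $10$ & $6$\\
Unit balls in $\R^3$ & $11$ \cite{CGHP} & $15$ & $10$\\
Unit balls in $\R^4$ & $15$ \cite{CGHP} & $20$ & $14$\\
Unit balls in $\R^5$ & $19$ \cite{CGHP} & $20$ & $18$\\
Unit balls in $\R^d$, $d\ge6$ & $4d-1$ \cite{CGHP} & $4d-2$ & $4d-2$\\
\hline
\end{tabular}
\caption{Upper bounds on Helly numbers for line transversals.}\label{tab:bounds}
\end{table}

\end{document}
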